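# A short proof of uniform stabilization for the locally damped wave equation on compact surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cavalcanti, Domingos Cavalcanti, Fukuoka and Soriano proved uniform energy decay for $u_{tt}-\Delta u+a(x)g(u_t)=0$ on a compact surface in $\mathbb R^3$, where the damping may vanish on visible, nearly umbilical regions of nonpositive mean curvature. We prove their theorem by differentiating one bilinear functional. The functional is chosen so that the lower-order term $\iint u^2$ of the multiplier method never appears. No compactness–uniqueness argument, unique continuation theorem or microlocal analysis is needed. The constants are explicit and independent of the initial energy.

## 1. The theorem

Let $M\subset\mathbb R^3$ be a compact, oriented, embedded $C^3$ surface without boundary, with exterior unit normal $\nu$. Let $B=-d\nu$ be its shape operator, $k_1,k_2$ the eigenvalues of $B$, and $H=(k_1+k_2)/2$. Fix $x^0\in\mathbb R^3$ and put $m(x)=x-x^0$.

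The operators $\nabla$, $\operatorname{div}$ and $\Delta$ are those of $M$. Unmarked integrals are over $M$, and $|\omega|$ is the area of a set $\omega$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the $L^2(M)$ product and norm, and $\|\cdot\|_\omega$ for the $L^2(\omega)$ norm.

We consider
$$u_{tt}-\Delta u+a(x)\,g(u_t)=0\qquad\text{on }M\times(0,\infty)\tag{1}$$
under the following hypotheses.

**(H1)** The function $g$ is continuous and nondecreasing, $sg(s)>0$ for $s\ne0$, and $k|s|\le|g(s)|\le K|s|$ for $|s|>1$, where $k,K>0$.

**(H2)** There are an open set $U\subset M$ and a number $0\le\kappa<1$ such that, on $U$,
$$m\cdot\nu\le0,\qquad H\le0,\qquad |m\cdot\nu|\,|k_1-k_2|\le2\kappa .$$

**(H3)** We have $0\le a\in L^\infty(M)$, and $a\ge a_0>0$ a.e. on an open set $\omega\supset M\setminus U$.

These hypotheses cover those of [1]. There $U$ is a finite union of smoothly bounded open sets $M_{0i}$, on which $m\cdot\nu\le0$, $H\le0$ and $|k_1-k_2|<\varepsilon_i$, with $\varepsilon_i$ small enough. Put $R_i=\sup_{M_{0i}}|m|$. Then (H2) holds as soon as $\max_iR_i\varepsilon_i<2$. The absorption argument in [1, Remark 4.3] uses the stronger condition $2\sum_iR_i\varepsilon_i<1$.

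A *weak solution* is a function $u\in C([0,\infty);H^1)\cap C^1([0,\infty);L^2)$ that satisfies (1) as an $H^{-1}$-valued distribution in time. Its energy is
$$E(t)=\tfrac12\big(\|u_t\|^2+\|\nabla u\|^2\big).$$

The decay rate is described as in Lasiecka and Tataru [10]. Fix a continuous, concave, strictly increasing function $h$ on $[0,\infty)$ with $h(0)=0$ and
$$h(sg(s))\ge s^2+g(s)^2\qquad(|s|\le1).$$
Given $T_0,L>0$, put $\sigma=T_0|M|$ and
$$c=\frac{k^{-1}+K}{(1+\|a\|_\infty)\,\sigma},\qquad r(x)=h(x/\sigma),\qquad p(x)=(cI+r)^{-1}(Lx),\qquad q=I-(I+p)^{-1}.$$

**Theorem** ([1, Theorem 3.1]). *Assume (H1)–(H3). There are $T_0,L>0$, independent of the solution, such that every weak solution of (1) satisfies*
$$E(t)\le S\Big(\frac t{T_0}-1\Big)\qquad(t\ge T_0),$$
*where $S'+q(S)=0$ and $S(0)=E(0)$. Moreover $S(t)\to0$ as $t\to\infty$.*

In [1], the definition of $r$ has the measure of a subset $\Sigma_1$ of $M\times(0,T_0)$ in place of $\sigma$, while the proof uses $\sigma$. That replacement only enlarges $r$, and the proof below covers both readings with the same $L$.

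## 2. Earlier proofs and what is new

Three methods are known for results of this kind.

1. **Multipliers and compactness–uniqueness.** The proof in [1] uses the multipliers $m_T\cdot\nabla u$, $u/2$ and $\eta u$. Here $m_T$ is the tangential part of $m$, and $\eta$ is a cutoff built so that $|\nabla\eta|^2/\eta$ is bounded. This leaves an error $\iint u^2$. It is removed by a two-case contradiction argument that rests on a unique continuation theorem. The resulting constant is not explicit and depends on $E(0)$. The sequel [2] follows the same scheme with a more flexible vector field.

2. **Linear observability.** The microlocal results of Rauch–Taylor [3] and Bardos–Lebeau–Rauch [4] treat the linear equation under the geometric control condition. Linear observability can then be transferred to nonlinear damping; see Alabau-Boussouira and Ammari [5]. This route reaches more general geometries, but its difficulty lies in the quoted observability theorem.

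3. **An additional nonlocal multiplier.** In Euclidean domains, Tcheugoué Tébou [7] and Martinez [8] avoid compactness by an idea of Conrad and Rao [6]. They keep the local multipliers and add another, defined by an elliptic problem, to absorb $\iint u^2$. Coron's recent strict Lyapunov function for the linear equation on an interval [9] is organized similarly: two local terms, followed by a nonlocal term that absorbs $\int u^2$.

The third method is the most elementary, and ours is closest to it. **The new point is that the term $\iint u^2$ need not be created at all.**

That term comes from localizing the equipartition functional $\int uu_t$ as $\int\psi\,uu_t$. The time derivative then contains $\int u\,\nabla\psi\cdot\nabla u$, which has no factor $u_t$ for the damping to control. We integrate by parts *before* localizing, and use instead, up to a correction for the mean,
$$-\int\psi\,\nabla u\cdot\nabla\Delta^{-1}u_t .$$
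The cutoff error becomes $\int u_t\,\nabla\psi\cdot\nabla\Delta^{-1}u_t$. It has a factor $u_t$ and its integrand is supported in the damped region, so Cauchy–Schwarz disposes of it.

This one term replaces the multipliers $u/2$ and $\eta u$, the special cutoff, and the later step that removes $\iint u^2$ in methods 1 and 3. It also involves $u$ only through $\nabla u$ and $u_t$. We therefore do not need the normalization $\int u=0$ used in [1], which (1) does not preserve in general.

The other ingredients are known. The Rellich–Morawetz multiplier $m_T\cdot\nabla u$ and the curvature computation are as in [1]. Cross terms built from an inverse of the Laplacian or of the divergence are familiar from [6] and from hypocoercivity [11, 12]. Step 3 below is the argument of [10], proved here in full.

Besides elementary calculus and inequalities, we use only two standard facts about $M$. One is Poincaré's inequality. The other is that $L^2(M)$ has an orthonormal basis of eigenfunctions of $\Delta$, which belong to $H^2(M)$.

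## 3. Proof

### Step 1. A time-independent lemma

Put $\delta=(1-\kappa)/2$ and $\alpha=(1+\kappa)/2$.

**Lemma.** *There are a bounded linear operator $Z$ from $L^2$ functions to $L^2$ tangent vector fields, and a constant $C_1$, such that*
$$\langle\nabla u,Z\Delta u\rangle\le-\delta\|\nabla u\|^2\qquad(u\in H^2),\tag{2}$$
$$\langle\nabla v,Zv\rangle\le-\delta\|v\|^2+C_1\|v\|\,\|v\|_\omega\qquad(v\in H^1).\tag{3}$$

*Proof.* We may treat each connected component separately, so assume that $M$ is connected. The operator will be
$$Zw=wX-\psi\,Pw,$$
with $X$, $\psi$ and $P$ defined as follows.

*The field $X$.* Let $X=m_T=m-(m\cdot\nu)\nu$. For tangent vectors $\xi$, put
$$b=\tfrac12\operatorname{div}X,\qquad Q(\xi)=\xi\cdot\nabla_\xi X-b|\xi|^2 .$$
Differentiating $X$ and taking the tangential part gives $\nabla_\xi X=\xi+(m\cdot\nu)B\xi$. Hence $b=1+(m\cdot\nu)H$, and the quadratic form $Q$ has eigenvalues $\pm\frac12(m\cdot\nu)(k_1-k_2)$. By (H2), $b\ge1$ and $Q(\xi)\ge-\kappa|\xi|^2$ on $U$. That is,
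$$b-\alpha\ge\delta\quad\text{and}\quad Q(\xi)+\alpha|\xi|^2\ge\delta|\xi|^2\qquad\text{on }U.\tag{4}$$
Since $\int b=0$, we have $U\ne M$. So $\omega$ is nonempty.

*The weight $\psi$.* Take any $\chi\in C^1(M)$ with $\chi\ge0$, $\chi=1$ on $M\setminus U$, and support in $\omega$. Put $\psi=\alpha+N\chi$, where $N\geq0$ is so large that
$$Q(\xi)+\psi|\xi|^2\ge\delta|\xi|^2\qquad\text{on all of }M.\tag{5}$$
By (4) and $\alpha\ge\delta$, the value $N=\max_{|\xi|=1}|Q(\xi)|$ suffices. Outside $\omega$ we have $\nabla\psi=0$ and $b-\psi\ge\delta$.

*The operator $P$.* Let $\theta=\mathbf 1_\omega/|\omega|$. For $w\in L^2$, the function $w-\theta\int w$ has mean zero. By Poincaré's inequality and the Riesz representation theorem, it equals $\Delta\phi$ for some $\phi\in H^1$, unique up to a constant. Set $Pw=\nabla\phi$. Then $P$ is bounded on $L^2$, and
$$\operatorname{div}Pw=w-\theta\int w,\qquad\qquad P\Delta u=\nabla u\quad(u\in H^2).\tag{6}$$
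The second identity holds because $\int\Delta u=0$.

*Proof of (2).* We have
$$\nabla u\cdot\nabla(X\cdot\nabla u)=\nabla u\cdot\nabla_{\nabla u}X+\tfrac12X\cdot\nabla|\nabla u|^2 .$$
Integrating by parts gives Rellich's identity $\int(X\cdot\nabla u)\Delta u=-\int Q(\nabla u)$. By (6) and (5),
$$\langle\nabla u,Z\Delta u\rangle=-\int\big(Q(\nabla u)+\psi|\nabla u|^2\big)\le-\delta\|\nabla u\|^2 .$$

*Proof of (3).* Integrating by parts and using (6),
$$\begin{aligned}
\langle\nabla v,Zv\rangle&=-\int bv^2+\int v\operatorname{div}(\psi Pv)\\
&=-\int(b-\psi)v^2+\int v\,\Big[\nabla\psi\cdot Pv-\psi\,\theta\int v\Big].
\end{aligned}$$
Since $b-\psi\ge\delta$ outside $\omega$, the first term in the last line is at most $-\delta\|v\|^2+\|\delta+\psi-b\|_\infty\|v\|_\omega^2$. The bracket vanishes outside $\omega$, and its $L^2$ norm is at most a constant times $\|v\|$. Cauchy–Schwarz now gives (3), with
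$$C_1=\|\delta+\psi-b\|_\infty+\|\nabla\psi\|_\infty\|P\|+\|\psi\|_\infty\sqrt{|M|/|\omega|}.\qquad\square$$

### Step 2. One differentiation

Let $z=\|Z\|$. Write $v=u_t$ and define
$$\Phi(t)=\langle\nabla u,Zv\rangle,\qquad\text{so that}\qquad|\Phi|\le zE .$$

Suppose first that $u\in C^2([0,\infty);H^2)$ solves a linear equation $u_{tt}=\Delta u-f$. Then $E'=-\langle f,v\rangle$. By the Lemma and Young's inequality,
$$\begin{aligned}
\Phi'&=\langle\nabla u,Z\Delta u\rangle+\langle\nabla v,Zv\rangle-\langle\nabla u,Zf\rangle\\
&\le-2\delta E+C_1\|v\|\,\|v\|_\omega+z\|\nabla u\|\,\|f\|\\
&\le-\delta E+\frac1{2\delta}\big(C_1^2\|v\|_\omega^2+z^2\|f\|^2\big).
\end{aligned}$$

The time-integrated forms of these two relations also hold for any weak solution of (1), with $f=a\,g(v)$. Indeed, $f\in C([0,\infty);L^2)$ because $g$ is continuous with at most linear growth. Let $\Pi_n$ be the orthogonal projection onto the first $n$ eigenfunctions of $\Delta$. Then $\Pi_nu\in C^2([0,\infty);H^2)$ solves the linear equation with $\Pi_nf$ in place of $f$. Integrate its two relations in time and let $n\to\infty$. Dominated convergence applies, because the $\Pi_n$ are contractions that converge strongly to the identity in both $L^2$ and $H^1$.

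By (H3), $\|v\|_\omega^2\le a_0^{-1}\int av^2$ and $\|f\|^2\le\|a\|_\infty\int a\,g(v)^2$. Put
$$C_2=\frac1{2\delta}\max\big\{C_1^2/a_0,\ z^2\|a\|_\infty\big\}.$$
We have shown that, for $0\le t_1\le t_2$,
$$E(t_1)-E(t_2)=\int_{t_1}^{t_2}\!\!\int a\,v\,g(v)\ \ge0,\tag{7}$$
$$\Phi(t_2)-\Phi(t_1)+\delta\int_{t_1}^{t_2}E\,dt\le C_2\int_{t_1}^{t_2}\!\!\int a\,\big(v^2+g(v)^2\big).\tag{8}$$

### Step 3. The decay rate

Write $A=1+\|a\|_\infty$ and choose
$$T_0=\frac{2z+1}{\delta},\qquad L=\Big(\frac zc+C_2A\sigma\Big)^{-1}.$$
Fix $t\ge0$. Put $D=E(t)-E(t+T_0)$, and let $\iint$ denote the integral over $M\times(t,t+T_0)$, a set of measure $\sigma$.

Since $E$ is nonincreasing and $|\Phi|\le zE$, the left side of (8) on this time interval is at least $(\delta T_0-2z)E(t+T_0)-zD$. Therefore
$$E(t+T_0)\le zD+C_2\iint a\,\big(v^2+g(v)^2\big).\tag{9}$$

By (H1) and the choice of $h$,
$$s^2+g(s)^2\le(k^{-1}+K)\,sg(s)+h(sg(s))\qquad(s\in\mathbb R).$$
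Since $h$ is concave and increasing with $h(0)=0$, we also have $a\,h(y)\le A\,h(ay/A)\le A\,h(ay)$ for $y\ge0$. So (7) and Jensen's inequality give
$$\iint a\,\big(v^2+g(v)^2\big)\le(k^{-1}+K)D+A\sigma\,h(D/\sigma)\le A\sigma\,\big(cD+r(D)\big).$$
Inserting this in (9) gives $L\,E(t+T_0)\le cD+r(D)$, that is, $p(E(t+T_0))\le D$. With $J=(I+p)^{-1}$, this reads
$$E(t+T_0)\le J(E(t)).\tag{10}$$

Both $J$ and $q=I-J=p\circ J$ are strictly increasing and vanish at $0$. In particular $q$ is $1$-Lipschitz. Hence $S$ exists for all $t\ge0$ and is unique, nonnegative and nonincreasing. Its limit is a zero of $q$, so it is $0$. Moreover,
$$S(n+1)=S(n)-\int_n^{n+1}q(S(\tau))\,d\tau\ \ge\ S(n)-q(S(n))=J(S(n)).$$
Together with (10), this gives $E(nT_0)\le S(n)$ by induction on $n$. For $t\ge T_0$, take $n=\lfloor t/T_0\rfloor$. Then
$$E(t)\le E(nT_0)\le S(n)\le S(t/T_0-1).$$
This proves the Theorem. $\blacksquare$

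## 4. Remarks

**Explicit constants.** Let $M$ be connected, and let $\lambda_1$ be the first positive eigenvalue of $-\Delta$. Then
$$\|P\|\le\lambda_1^{-1/2}\big(1+\sqrt{|M|/|\omega|}\big),\qquad \|Z\|\le\max_M|m|+\|\psi\|_\infty\|P\|.$$
These upper bounds may be used in place of $\|P\|$ and $z$ throughout, which makes $T_0$ and $L$ explicit.

**Other geometries.** The embedding was used only to verify (4). The same proof therefore works on any closed connected Riemannian manifold, of any dimension. It needs (H1), (H3) with $\omega\neq\emptyset$, and a $C^1$ vector field $X$ satisfying (4) for some $\alpha\in\mathbb R$ and $\delta>0$. In [2], a gradient field with this property is constructed on an open set $U$ of nearly full measure, with $\alpha=\frac12$ and $\delta=\frac14$. Given that field, Section 3 also proves the decay theorem of [2].

**A strict Lyapunov function.** Let $g(s)=s$, and put $\Lambda=2\max\{C_2,z\}$ and $V=\Lambda E+\Phi$. Then $\frac12\Lambda E\le V\le\frac32\Lambda E$. By (7) and (8), $V'\le-\delta E$ in the sense of distributions. Hence
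$$E(t)\le3\,e^{-2\delta t/(3\Lambda)}E(0).$$
Coron [9] asks for an explicit strict Lyapunov function on the flat two-dimensional torus under the geometric control condition. The function $V$ is one whenever (4) holds. For example, let $\omega$ be a neighbourhood of the two circles $\{x_1=0\}$ and $\{x_2=0\}$, and take $X=(x_1,x_2)$, cut off near the boundary of the fundamental square. We make no claim under the geometric control condition alone.
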